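\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\cal O}}
\newcommand{\codim}{\mathop{\rm codim}}
\newcommand{\Cl}{\mathop{\rm Cl}}
\newcommand{\Pic}{\mathop{\rm Pic}}
\newcommand{\Sing}{\mathop{\rm Sing}}
\newcommand{\Bs}{\mathop{\rm Bs}}

\begin{document}

\begin{center}
\large \bf The largest family \\ of non-factorial hypersurfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}
{\small We prove that for all $d\geqslant 3$ and $N\geqslant 4$ the
Zariski closure of the set of non-factorial hypersurfaces of degree
$d$ in $\PP^N$ has codimension exactly $\binom{d+N-2}{d}-2(N-1)$.
Its only component of that codimension is formed by the
hypersurfaces containing a linear subspace of dimension $N-2$. No
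assumption is made about the singularities.

Bibliography: 20 items.}
\end{quote}

AMS classification: 14J70, 14C22, 14M05

Key words: factorial variety, class group, Noether--Lefschetz
locus, Hilbert function.\vspace{0.3cm}

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over $\CC$. Fix
integers $d\geqslant 3$ and $N\geqslant 4$, and write $S_k$ for the
space of forms of degree $k$ in $x_0,\dots,x_N$. A form
$f\in S_d\setminus\{0\}$ defines a hypersurface
$X=X(f)\subset\PP^N$. We call $X$ {\it factorial} if it is normal
and
$$
\Cl X=\ZZ H,
$$
$H$ being the hyperplane class. Equivalently,
$\CC[x_0,\dots,x_N]/(f)$ is a unique factorization domain. Since
$N\geqslant 4$, this is also equivalent to the factoriality of all
local rings of $X$, see \cite{SGA2}.

Let ${\cal N}\subset S_d$ be the set of equations of non-factorial
hypersurfaces. The problem of finding its codimension was taken up
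by Pukhlikov \cite{Pukh}, who obtained a lower bound for
$d\geqslant 4$, $N\geqslant 7$. The set ${\cal N}$ is in general
not constructible. Indeed, a cone over a smooth surface
$Y\subset\PP^3$ is factorial exactly when $\Pic Y=\ZZ H$, and for
$d\geqslant 4$ this fails on a dense countable union of proper
subvarieties of the space of surfaces. We therefore study the
Zariski closure $\overline{\cal N}\subset S_d$.

The simplest non-factorial hypersurfaces are those that contain a
linear subspace of dimension $N-2$. Their equations form the set
$$
{\cal L}=\{l_1a_1+l_2a_2\,|\, l_1,l_2\in S_1,\ a_1,a_2\in S_{d-1}\}.
$$
Put
$$
c(d,N)=\binom{d+N-2}{d}-2(N-1).
$$

{\bf Theorem 0.1.} {\it For all $d\geqslant 3$ and $N\geqslant 4$
the set ${\cal L}$ is an irreducible component of
$\overline{\cal N}$ of codimension $c(d,N)$ in $S_d$. Every other
irreducible component of $\overline{\cal N}$ has strictly greater
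codimension.}

As $\overline{\cal N}$ and ${\cal L}$ are closed cones, the theorem
has the following consequence.

{\bf Corollary 0.1.} {\it All members of a general linear system of
dimension $c(d,N)-1$ of hypersurfaces of degree $d$ in $\PP^N$ are
factorial. No linear system of greater dimension has this
property.}

Our second result describes the components of $\overline{\cal N}$
in a range of codimensions which, for fixed $N$, grows like
$d^{N-1}$. Throughout the paper
$$
e=\left\lfloor\frac{d-1}{2}\right\rfloor,
$$
and $\binom{m}{r}=0$ for $m<r$.

{\bf Theorem 0.2.} {\it Let $1\leqslant b\leqslant e$ and let
$\Sigma$ be an irreducible component of $\overline{\cal N}$ with
$$
\codim\Sigma<\binom{e+N-1}{N-1}-\binom{e-b+N-2}{N-1}.
$$
Then every hypersurface with equation in $\Sigma$ contains an
irreducible subvariety of dimension $N-2$ and degree at most $b$.}

It follows that for fixed $N$ and large $d$ the second largest
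component is formed by the hypersurfaces containing a quadric of
dimension $N-2$, see Subsection 1.3.\vspace{0.3cm}

{\bf 0.2. The structure of the paper.} In \S 1 we attach an ideal
to the tangent space of a family of hypersurfaces. We show that the
forms of degree less than $d/2$ in this ideal control the class
group, and deduce Theorem 0.2.

The case $N=4$ of Theorem 0.1 occupies \S 2. The codimension of a
family is written as a sum $h(0)+\dots+h(d)$ of values of a Hilbert
function on $\PP^3$. The terms with $k\leqslant e$ are estimated by
means of \S 1. The others are estimated by means of a hyperplane
section: through its singularities if they are worse than Du Val,
and through deformations of a line bundle on it otherwise.

In \S 3 we pass from $N=4$ to arbitrary $N$, using Green's
hyperplane restriction theorem.\vspace{0.3cm}

{\bf 0.3. General comments.} By Grothendieck's theorem \cite{SGA2},
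a hypersurface in $\PP^N$ is factorial if its singular locus has
dimension at most $N-5$. Estimates for the codimension of
${\cal N}$ are needed in the effective theory of birational
rigidity \cite{EP}, and the bound of \cite{Pukh} is derived from
this criterion. A bound of that kind cannot exceed the codimension
of the set of hypersurfaces singular along a linear subspace of
dimension $N-4$, which is $O(d^{N-4})$ for fixed $N$. According to
Theorem 0.1, the true order of growth is $d^{N-2}$.

Theorem 0.1 is a higher-dimensional counterpart of the theorem of
Green \cite{Gr88,Gr89a} and Voisin \cite{Vo}: for $d\geqslant 5$
the largest component of the Noether--Lefschetz locus of smooth
surfaces in $\PP^3$ consists of the surfaces containing a line. In
the same way, Theorem 0.2 corresponds to the asymptotic results of
Otwinowska \cite{Ot}.

The closest earlier results concern threefolds in $\PP^4$ whose
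only singularities are nodes. Cheltsov \cite{Ch10} proved that a
non-factorial threefold of this kind has at least $(d-1)^2$ nodes.
Kloosterman \cite{Kl} gave another proof and studied the maximal
families of nodal hypersurfaces with defect. The use of the
theorems of Macaulay and Gotzmann on a hyperplane section, at the
end of Subsection 2.4, follows \cite{Gr89a,Kl}. The difficulties
dealt with here are absent in the nodal case: the singularities may
be non-isolated and non-rational, the group $\Cl X/\ZZ H$ may have
torsion, and a very general member of a component of
$\overline{\cal N}$ may be factorial.

Proposition 1.1 is Teissier's idealistic Bertini theorem \cite{Te},
and the vector field in the proof of Proposition 1.2 is Kuo's
\cite{Kuo}. Class groups of {\it general} members of linear systems
with a base locus were computed by Brevik and Nollet \cite{BN},
whereas Corollary 1.1 applies to a given hypersurface. For nodal
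threefolds, a factoriality criterion in terms of forms of degree
less than $d/2$ appears in \cite{Ch05}.


\section{Class groups and forms of low degree}

The goal of this section is Theorem 0.2. Subsection 1.1 deals with
tangent vectors to a family of hypersurfaces, and Subsection 1.2
with a Lefschetz theorem. They are combined in Subsection
1.3.\vspace{0.3cm}

{\bf 1.1. Tangent vectors to a family.} Let
$\nabla f=(\partial f/\partial x_0,\dots,\partial f/\partial x_N)$.
A form $g$ of any degree will be called {\it $f$-bounded} if
$|g|\leqslant C|\nabla f|$ on the unit sphere of $\CC^{N+1}$ for
some constant $C$. Such a form vanishes on $\Sing X(f)$.

{\bf Proposition 1.1.} {\it Let $\Sigma\neq\{0\}$ be an irreducible
closed subset of $S_d$. There is a smooth dense open subset
$\Sigma^0\subset\Sigma$ such that for $f\in\Sigma^0$ all elements
of the tangent space $T_f\Sigma\subset S_d$ are $f$-bounded.}

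{\bf Proof.} Start with a smooth affine open subset $\Sigma^0$. Let
$F$ be the universal polynomial on $\CC^{N+1}\times\Sigma^0$, and
let ${\cal P}$ be the normalized blow up of the ideal generated by
the derivatives $\partial F/\partial x_i$. On ${\cal P}$ this ideal
becomes $\OO(-A)$ for an effective Cartier divisor $A$. Shrink
$\Sigma^0$ so that every component $E$ of $A$ dominates it.

Let $\theta$ be a vector field on $\Sigma^0$. At a general point of
$E$ both ${\cal P}$ and $E$ are smooth over $\Sigma^0$. Near that
point $\theta$ therefore lifts to a vector field
$\widetilde\theta$ tangent to $E$, and
$$
\widetilde\theta F=\theta F+\sum_{i=0}^N\widetilde\theta(x_i)
\frac{\partial F}{\partial x_i}
$$
with regular coefficients $\widetilde\theta(x_i)$. By tangency and
the Euler identity,
$$
{\rm ord}_E\,\widetilde\theta F\geqslant{\rm ord}_E\,F\geqslant
{\rm ord}_E\,A.
$$
Hence $\theta F$ is a section of $\OO(-A)$, so that
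$|\theta F|\leqslant C|\nabla F|$ locally on ${\cal P}$. The blow
up is proper, so one constant serves for the whole unit sphere in
$\CC^{N+1}\times\{f\}$. The forms $\theta F(\cdot,f)$ exhaust
$T_f\Sigma$. Q.E.D.

For $f\in\Sigma^0$ put $W=T_f\Sigma$. Let
${\cal I}\subset\OO_{\PP^N}$ be the ideal sheaf generated by $W$
and set
$$
I_k=H^0(\PP^N,{\cal I}(k))\subset S_k.
$$
Locally on $\PP^N$ an element of $I_k$ is a combination of elements
of $W$. By compactness, {\it all elements of $I_k$ are
$f$-bounded}. The ideal $I=\bigoplus I_k$ is saturated, so a
general linear form is not a zero divisor modulo $I$. As
$W\subset I_d$, we obtain
\begin{equation}\label{hilb}
\dim S_k/I_k\leqslant\codim\Sigma\quad\mbox{for } k\leqslant d.
\end{equation}

The set of common zeros in $\PP^N$ of a space of forms $G$ is
denoted by $\Bs G$. The next estimate will be used several times.

{\bf Lemma 1.1.} {\it A reduced subscheme of $\PP^n$ of pure
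dimension $m<n$ and degree at least $b$ imposes at least
$$
\binom{k+m+1}{m+1}-\binom{k-b+m+1}{m+1}
$$
independent conditions on forms of degree $k$.}

{\bf Proof.} A general projection maps the subscheme onto a reduced
hypersurface of the same degree in $\PP^{m+1}$. It suffices to
consider the forms pulled back from $\PP^{m+1}$.
Q.E.D.\vspace{0.3cm}

{\bf 1.2. A Lefschetz theorem.} We rely on the following result
\cite[Part II, \S 1.2]{GM}. If $P$ is a smooth connected variety of
dimension $n$ and $P\to\PP^r$ is a morphism with finite fibres,
then the inclusion in $P$ of the preimage of a general hyperplane
is $(n-1)$-{\it connected}. This means that it induces isomorphisms
on homotopy groups in degrees $<n-1$ and a surjection in degree
$n-1$. The same then holds for integral homology.

In the next proposition the value $N=3$ is allowed.

{\bf Proposition 1.2.} {\it Let $X=X(f)\subset\PP^N$,
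$N\geqslant 3$. Let $G\subset S_k$ be a non-zero space of
$f$-bounded forms, where $2k<d$, and let $B=\Bs G$. Then the
inclusion $X\setminus B\subset\PP^N\setminus B$ is
$(N-1)$-connected.}

{\bf Proof.} Let $V\subset S_d$ be spanned by the products $gg's$
with $g,g'\in G$ and $s\in S_{d-2k}$. Since $d-2k\geqslant 1$, the
linear system $\CC f+V$ defines an injective morphism on
$\PP^N\setminus B$. The assertion is therefore true with $X(f+u)$
in place of $X$, for $u$ in a dense open subset of $V$. We will
show that for every sufficiently small $u\in V$ an isotopy of
$\PP^N\setminus B$ carries $X\setminus B$ to $X(f+u)\setminus B$.

Let $\rho=\sum|g_i|$, where the $g_i$ form a basis of $G$. On the
unit sphere we have
$$
|u|\leqslant C\|u\|\rho^2,\qquad
|\nabla u|\leqslant C\|u\|\rho,\qquad
\rho\leqslant C|\nabla f|,
$$
with $C$ independent of $u\in V$. For small $u$ and
$f_t=f+tu$, $0\leqslant t\leqslant 1$, this gives
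$|\nabla f_t|\geqslant\frac12|\nabla f|$. The time-dependent vector
field
$$
\xi_t=-u\,\frac{\overline{\nabla f_t}}{|\nabla f_t|^2}
$$
is thus defined and smooth outside the cone over $B$. It satisfies
$\xi_t(ax)=a\xi_t(x)$ for $a\in\CC^*$, so it descends to
$\PP^N\setminus B$. Its length there is bounded by a constant
multiple of $\rho$, hence, if $B\neq\emptyset$, by a constant
multiple of the distance to $B$. So no trajectory reaches $B$ in
finite time, in either direction, and the flow is an isotopy of
$\PP^N\setminus B$. Along a trajectory $x(t)$ in $\CC^{N+1}$ we
have $\frac{d}{dt}f_t(x(t))=u-u=0$. Hence the isotopy carries
$X\setminus B$ to $X(f_1)\setminus B$. Q.E.D.

{\bf Lemma 1.2.} {\it If $U$ is a smooth simply connected
quasi-projective variety, then the map
$c_1\colon\Pic U\to H^2(U,\ZZ)$ is injective.}

{\bf Proof.} A smooth projective compactification $\overline U$ is
simply connected, so $\Pic\overline U$ embeds in
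$H^2(\overline U,\ZZ)$. The kernel of the restriction
$H^2(\overline U,\ZZ)\to H^2(U,\ZZ)$ is generated by the classes of
boundary divisors. So a line bundle on $U$ with $c_1=0$ extends to
the line bundle of a divisor supported on the boundary. Q.E.D.

{\bf Corollary 1.1.} {\it In the setting of Proposition 1.2 let
$N\geqslant 4$ and let $X$ be normal.}

(i) {\it If $\dim B\leqslant N-2$, then $\Cl X$ is generated by $H$
and those $(N-2)$-dimensional components of $B$ that lie on $X$.}

(ii) {\it If $B$ is a hyperplane, then $\Cl X$ is generated by the
components of $X\cap B$.}

{\bf Proof.} The variety $U=X\setminus B$ is smooth. By Proposition
1.2 it is simply connected, and
$H^2(U,\ZZ)=H^2(\PP^N\setminus B,\ZZ)$. This group is generated by
the hyperplane class in the case (i) and is zero in the case (ii).
By Lemma 1.2 the same is true of $\Pic U=\Cl U$. The kernel of
$\Cl X\to\Cl U$ is generated by the prime divisors of $X$ contained
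in $B$. Q.E.D.\vspace{0.3cm}

{\bf 1.3. Components of small codimension.} We now prove Theorem
0.2. Take $f\in\Sigma^0\cap{\cal N}$ and put $X=X(f)$,
$B=\Bs I_e$. By (\ref{hilb}) and Lemma 1.1, the set $B$ contains no
hypersurface, and its components of dimension $N-2$ have degree at
most $b$.

One of these components lies on $X$. If $X$ is normal, this follows
from Corollary 1.1, (i), applied to $G=I_e$. If $X$ is not normal,
it follows from the inclusion $\Sing X\subset B$.

The forms $f$ just considered are dense in $\Sigma$. Containing an
$(N-2)$-dimensional subvariety of degree at most $b$ is a closed
condition, because Chow varieties are projective. Theorem 0.2 is
proved.

{\bf Remark 1.1.} Fix $N$, let $d\to\infty$ and write
$D=d^{N-2}/(N-2)!$. For $b=3\cdot 2^{N-2}$, Theorem 0.2 applies to
every component of codimension at most $3D$. The hypersurfaces
containing a reduced subscheme of pure dimension $N-2$ and degree
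between 3 and $b$ form a set of codimension at least $(3-o(1))D$.
This follows from Lemma 1.1, since the dimensions of the Chow
varieties do not depend on $d$. The hypersurfaces containing an
irreducible quadric of dimension $N-2$ are non-factorial and form
an irreducible set of codimension $(2+o(1))D$. By the preceding
estimate this set is not contained in ${\cal L}$, and its closure
is the second largest component of $\overline{\cal N}$.


\section{Threefolds}

Throughout this section $N=4$ and
$$
c=c(d,4)=\binom{d+2}{2}-6.
$$
We establish the following statement, in the form required in \S 3.

{\bf Theorem 2.1.} {\it Let $\Sigma\subset S_d$ be an irreducible
closed ${\rm GL}_5$-invariant subset in which $\Sigma\cap{\cal N}$
is dense. If $\codim\Sigma\leqslant c$, then
$\Sigma\subset{\cal L}$.}

We argue by contradiction. From now on $\codim\Sigma\leqslant c$
and $\Sigma\not\subset{\cal L}$.\vspace{0.3cm}

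{\bf 2.1. Choice of a hypersurface.} Let $\Sigma^0$ be given by
Proposition 1.1. For $f\in\Sigma^0$ the threefold $X(f)$ is normal.
Otherwise all elements of $T_f\Sigma$ would vanish on a surface,
and Lemma 1.1 would give $\codim\Sigma\geqslant\binom{d+2}{2}>c$.

Let $\Sigma'$ be the closure of the image of $\Sigma$ under
restriction to a hyperplane. It is an irreducible set of forms in
four variables. By invariance it depends neither on the hyperplane
nor on the coordinates on it. A general surface of the family
$\Sigma'$ is normal, and there are two cases:

(A) that surface is smooth or has only Du Val singularities;

(B) it has a singular point which is not Du Val.

We shrink $\Sigma^0$ so as to satisfy three more conditions.

(O1) For $f\in\Sigma^0$ the threefold $X(f)$ contains no surface of
degree $\leqslant 2$. If $d\geqslant 11$, it contains no surface of
degree $\leqslant 4$.

This is an open condition, and we must check that it holds
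somewhere on $\Sigma$. A cubic containing a quadric surface
contains a plane, so let $d\geqslant 4$. By Lemma 1.1 an
irreducible surface of degree $\geqslant 2$ imposes at least
$(d+1)^2$ conditions on $S_d$. Quadric surfaces in $\PP^4$ depend
on 13 parameters, and $(d+1)^2-13>c$. An irreducible family of
irreducible surfaces of degree 3 or 4 has dimension at most 68.
Indeed, its general member is a component of the intersection of
the cones over it with two fixed general vertices, and each cone
depends on at most 34 parameters. For $d\geqslant 11$ we have
$(d+1)^2-68>c$. Thus the condition fails only on ${\cal L}$ and on
a set of codimension greater than $c$.

(O2) The threefolds $X(f)$, $f\in\Sigma^0$, have resolutions that
form a smooth projective family over $\Sigma^0$. The resolutions
are isomorphisms over the smooth loci, and the preimages of the
singular loci form a relative simple normal crossing divisor.

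For this, resolve the total space of the family and use generic
smoothness.

(O3) In the case (A), a general hyperplane section of $X(f)$,
$f\in\Sigma^0$, gives a smooth point of $\Sigma'$ near which the
family of surfaces is locally analytically trivial.

Indeed, over a dense open subset of $\Sigma'$ the number of
singular points and their Milnor numbers are constant, and a
deformation of a simple singularity with constant Milnor number is
trivial \cite{AGV}.

Now fix $f\in\Sigma^0\cap{\cal N}$. Put $X=X(f)$ and
$W=T_f\Sigma$, and let $I$ be the ideal of Subsection 1.1. Since
$\Sigma$ is invariant,
\begin{equation}\label{jac}
S_1\cdot\frac{\partial f}{\partial x_i}\subset W,\qquad
i=0,\dots,4.
\end{equation}

{\bf 2.2. The codimension as a sum.} Let $l$ be a general linear
form, $\Lambda=\{l=0\}\cong\PP^3$, and let
$R=\CC[x_0,\dots,x_4]/(l)$. For a subspace $V\subset S_d$ and
$0\leqslant k\leqslant d$ define
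$$
K_k(V)=\{g|_\Lambda\,:\, g\in S_k,\ l^{d-k}g\in V\}\subset R_k.
$$

{\bf Lemma 2.1.} {\it We have
$\dim S_d/V=\sum_{k=0}^d\dim R_k/K_k(V)$. If $l$ is general with
respect to $V$, then $R_1K_k(V)\subset K_{k+1}(V)$ for $k<d$.}

{\bf Proof.} The spaces $K_k(V)$ are the graded pieces of the
filtration of $V$ by the order of vanishing along $\Lambda$. This
gives the equality.

Put $j=d-k\geqslant 1$. Over a dense open set of linear forms $l$
the spaces $\{g\in S_k\,|\,l^jg\in V\}$ form a vector bundle. Given
such a form $g$ and any $m\in S_1$, we can therefore find a family
$g_t$ with $g_0=g$ and $(l+tm)^jg_t\in V$. Differentiation at $t=0$
gives $l^{j-1}(jmg+l\dot g_0)\in V$. Hence
$mg|_\Lambda\in K_{k+1}(V)$. Q.E.D.

Write $K_k=K_k(W)$ and $h(k)=\dim R_k/K_k$. Then
\begin{equation}\label{sum}
h(0)+h(1)+\dots+h(d)=\codim\Sigma\leqslant c.
\end{equation}
Three estimates will contradict this inequality.

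{\bf Proposition 2.1.} {\it We have $h(0)=1$ and
$h(k)\geqslant 3k$ for $1\leqslant k\leqslant e$. If
$d\leqslant 4$, then $h(1)=4$. If $d\geqslant 11$, then}
$$
h(0)+\dots+h(e)\geqslant\tfrac12(5e^2-5e+10).
$$

{\bf Proposition 2.2.} {\it In the case {\rm (B)} we have
$h(k)\geqslant\min(k+1,6)$ for all $k\leqslant d$.}

{\bf Proposition 2.3.} {\it In the case {\rm (A)}, if
$d\geqslant 4$, then $h(k)\geqslant k+1$ for $k\leqslant d-2$, and
$h(d-1)\geqslant d-2$.}

The first two propositions are proved in Subsection 2.3 and the
third in Subsection 2.4. Let us deduce Theorem 2.1 from them.

If $d=3$, then $h(0)+h(1)=5>4=c$. So let $d\geqslant 4$ and set
$$
\eta=\sum_{k=0}^e\,(h(k)-k-1).
$$
By Proposition 2.1 we have $\eta\geqslant e^2$, and $\eta=2$ if
$e=1$. In either event $\eta>2e-1\geqslant d-3$.

{\bf The case (A).} By Proposition 2.3,
$$
\sum_{k=0}^d h(k)\geqslant\binom d2+(d-2)+\eta=c-(d-3)+\eta>c.
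$$

{\bf The case (B), $d\leqslant 10$.} Here $e\leqslant 4$, and
Proposition 2.2 gives
$$
\sum_{k=0}^d h(k)\geqslant 6d-9+\eta=c-\tfrac12(d-1)(d-8)+\eta.
$$
This exceeds $c$ for $d\leqslant 8$. It also does for $d=9,10$,
where $\eta\geqslant 16$.

{\bf The case (B), $d\geqslant 11$.} Here $e\geqslant 5$, and
Propositions 2.1 and 2.2 give
$$
\sum_{k=0}^d h(k)-c\geqslant\tfrac12(5e^2-5e+10)+6(d-e)-c.
$$
For a given $e$ the right hand side is smaller at $d=2e+2$ than at
$d=2e+1$. At $d=2e+2$ we have $c=2e^2+7e$, and the right hand side
equals $\frac12(e^2-7e+34)>0$.

Each case contradicts (\ref{sum}), and Theorem 2.1
follows.\vspace{0.3cm}

{\bf 2.3. The first two estimates.} We need a special case of the
theorems of Macaulay and Gotzmann \cite{Go,Gr89b}.

(MG) {\it If $V\subset R_k$ has codimension $r\leqslant k$, then
$R_1V\subset R_{k+1}$ has codimension at most $r$. If it has
codimension exactly $r$, then so does $R_jV\subset R_{k+j}$ for
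every $j\geqslant 1$.}

{\bf Proof of Proposition 2.1.} The form $l$ is not a zero divisor
modulo $I$, so $K_k\subset I_k|_\Lambda$. Let $B=\Bs I_e$. For
$k\leqslant e$ all elements of $K_k$ vanish on $B\cap\Lambda$.

We claim that $B$ contains an irreducible surface of degree
$\geqslant 3$, and of degree $\geqslant 5$ if $d\geqslant 11$. This
is clear if $\dim B\geqslant 3$. Otherwise, since $X$ is not
factorial, Corollary 1.1, (i) provides a surface in $B\cap X$, and
(O1) bounds its degree from below.

Apply Lemma 1.1 to the curve cut out on this surface by $\Lambda$.
For $k\leqslant e$ we get
$$
h(k)\geqslant\binom{k+2}{2}-\binom{k-b+2}{2},
$$
where $b=3$, or $b=5$ if $d\geqslant 11$. For $b=3$ and
$k\geqslant 1$ the right hand side is $3k$. For $b=5$ its sum over
$k\leqslant e$ is
$\binom{e+3}{3}-\binom{e-2}{3}=\frac12(5e^2-5e+10)$.

Finally, let $d\leqslant 4$ and suppose that $I_1\neq 0$. By
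Corollary 1.1, (ii) the components of a hyperplane section generate
$\Cl X$. That section is therefore not a prime divisor, and it has
a component of degree at most 2. This contradicts (O1). Hence
$K_1=0$ and $h(1)=4$. Q.E.D.

{\bf Proof of Proposition 2.2.} The space $K_d=W|_\Lambda$ is the
image of the differential of the map $\Sigma\to\Sigma'$ at a smooth
point of $\Sigma$. Consequently $h(d)\geqslant\codim\Sigma'$.

Consider an isolated singular point of a surface in $\PP^3$ which
is not of type $A_n$ or $D_n$. By \cite{AGV} there are two
possibilities for its local equation. Either the quadratic part
vanishes, or the quadratic part has rank 1 and the cubic part
restricts on its kernel to the cube of a linear form, possibly
zero. These are respectively 10 and $4+3+2=9$ conditions on the
3-jet of the equation at a given point. Forms of degree
$d\geqslant 3$ realize all 3-jets, and the point varies in $\PP^3$.
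So $h(d)\geqslant\codim\Sigma'\geqslant 6$.

If $h(k)\leqslant k$ for some $k$, then Lemma 2.1 and (MG) show
that $h$ is non-increasing from $k$ on. In that case
$h(k)\geqslant h(d)\geqslant 6$. Q.E.D.\vspace{0.3cm}

{\bf 2.4. Sections with Du Val singularities.} It remains to prove
Proposition 2.3. We use a theorem of Ravindra and Srinivas
\cite{RS}.

(RS) {\it For a normal projective variety and its general
hyperplane section, the restriction of class groups is bijective if
the variety has dimension at least 4, and injective if it has
dimension 3.}

Fix a class $L\in\Cl X\setminus\ZZ H$ and put $Y=X\cap\Lambda$. Let
$Z\subset\Lambda$ be the scheme defined by the partial derivatives
of $f|_\Lambda$. Denote its length by $\tau\geqslant 0$ and its
saturated ideal by $J\subset R$.

A form $g\in R_d$ defines a first order deformation
$Y_g=\{f|_\Lambda+\varepsilon g=0\}$ of $Y$, which is locally
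trivial exactly when $g\in J_d$. By (O3) we have $K_d\subset J_d$.
By Lemma 2.1 it follows that $K_k\subset J_k$ for all $k$. Recall
that $\dim R_k/J_k\geqslant\min(k+1,\tau)$. If $\tau\geqslant d-1$,
this already proves the proposition. So assume that
$$
\tau\leqslant d-2\leqslant 2e.
$$

Du Val singularities are ${\mathbb Q}$-factorial, so
${\cal M}=\OO_Y(mL|_Y)$ is a line bundle for some $m\geqslant 1$.

{\bf Lemma 2.2.} {\it The classes $c_1({\cal M})$ and $H$ are
linearly independent in $H^2(Y,{\mathbb Q})$.}

{\bf Proof.} The module $\OO_Z$ has a filtration with $e$ quotients
of length at most 2. Each of them is annihilated by the ideal of a
line, so $J$ contains a product of $e$ ideals of lines. Thus the
set $B=\Bs J_e$ has dimension at most 1.

The elements of $J_e$ are $f|_\Lambda$-bounded, so Proposition 1.2
applies to $Y\subset\PP^3$. It shows that $Y\setminus B$ is simply
connected and carries an integral 2-cycle of degree 1. The same
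then holds for the smooth locus $U$ of $Y$, which contains
$Y\setminus B$ as a dense open subset. In particular, $H^2(U,\ZZ)$
is torsion free.

Suppose that the two classes are dependent. Then $c_1(L|_U)=aH$ in
$H^2(U,{\mathbb Q})$ for some rational number $a$. Evaluating on
the cycle of degree 1, we see that $a\in\ZZ$. Lemma 1.2 now gives
$L|_Y=aH$ in $\Cl Y$. By (RS) we get $L=aH$, contrary to the choice
of $L$. Q.E.D.

{\bf Lemma 2.3.} {\it There is a non-zero linear functional
$\lambda$ on $J_{2d-4}$ with the following property: if $g\in J_d$
and ${\cal M}$ extends to $Y_g$, then $\lambda(gR_{d-4})=0$.}

{\bf Proof.} Let $\Theta$ denote the tangent sheaf, and let
${\cal J}\subset\OO_Y$ be the ideal of $Z$. There is an exact
sequence
$$
0\to\Theta_Y\to\Theta_\Lambda|_Y\to{\cal J}(d)\to 0.
$$
Its connecting map sends $g\in J_d$ to the class
$\kappa(g)\in H^1(\Theta_Y)$ of the locally trivial deformation
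$Y_g$. Tensoring the sequence with $\omega_Y=\OO_Y(d-4)$, we obtain
an exact sequence
$$
J_{2d-4}\stackrel{\partial}{\longrightarrow}
H^1(\Theta_Y\otimes\omega_Y)\longrightarrow
H^1(\Theta_\Lambda|_Y\otimes\omega_Y),
$$
in which $\partial(gp)=\kappa(g)p$ for $p\in R_{d-4}$. By the Euler
sequence the last space is isomorphic to $H^2(\omega_Y)=\CC$.

Reflexive sheaves on $Y$ are Cohen--Macaulay, so the middle space
is Serre dual to $H^1(\Omega^{[1]}_Y)$, where $\Omega^{[1]}_Y$ is
the sheaf of reflexive differentials. Since $Y$ has quotient
singularities, $H^1(\Omega^{[1]}_Y)=H^{1,1}(Y)$, see \cite{St}. The
annihilator of the image of $\partial$ in this space has dimension
at most 1. It contains $H$, because that class comes from
$H^1(\Omega^1_\Lambda|_Y)$. By Lemma 2.2 the functional
$$
\lambda(u)=\langle\partial u,\,c_1({\cal M})\rangle
$$
is therefore non-zero.

The obstruction to extending ${\cal M}$ to $Y_g$ is the product
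$\kappa(g)\cdot c_1({\cal M})\in H^2(\OO_Y)$. Its pairing with
$p\in H^0(\omega_Y)=R_{d-4}$ is $\lambda(gp)$. Q.E.D.

The bundle ${\cal M}$ need not extend in all the directions
$g\in K_d$, since a very general member of $\Sigma$ may be
factorial. It does extend in the directions coming from degree
$d-1$.

{\bf Lemma 2.4.} {\it The bundle ${\cal M}$ extends to $Y_g$ for
all $g\in R_1K_{d-1}$.}

{\bf Proof.} Let $\widetilde X\to X$ be the resolution from (O2).
Choose a line bundle $\widetilde{\cal M}$ on $\widetilde X$ that
represents $L$ over the smooth locus of $X$. Every $w\in W$
determines a first order deformation $\widetilde X_w$ of
$\widetilde X$. The obstruction to extending $\widetilde{\cal M}$
to $\widetilde X_w$ gives a linear map
$W\to H^2(\OO_{\widetilde X})$. Let $W^0$ be its kernel. This
subspace {\it does not depend on} $l$, so we may assume that $l$ is
general with respect to $W^0$ as well.

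We claim that for $w\in W$
\begin{equation}\label{crit}
w\in W^0\quad\Longleftrightarrow\quad
{\cal M}\ \mbox{extends to}\ Y_{w|_\Lambda}.
\end{equation}
The preimage $\widetilde Y\subset\widetilde X$ of $\Lambda$ is a
resolution $\sigma\colon\widetilde Y\to Y$. The preimage
$\widetilde Y_w\subset\widetilde X_w$ of $\Lambda$ is a deformation
of $\widetilde Y$ that maps to $Y_{w|_\Lambda}$. Obstructions to
extending line bundles are additive and compatible with pull-back.
So (\ref{crit}) results from the following three facts.

--- The divisor $\widetilde Y$ is nef and big, so
$H^2(\OO_{\widetilde X}(-\widetilde Y))=0$ by the Kawamata--Viehweg
theorem. Hence the map
$H^2(\OO_{\widetilde X})\to H^2(\OO_{\widetilde Y})$ is injective.

--- The bundles $\widetilde{\cal M}^{\otimes m}|_{\widetilde Y}$
and $\sigma^*{\cal M}$ differ by a combination of
$\sigma$-exceptional curves. These curves extend to
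$\widetilde Y_w$, by (O2) and the transversality of $\widetilde Y$
to the exceptional divisors of $\widetilde X$.

--- The singularities of $Y$ are rational, so the map
$\sigma^*\colon H^2(\OO_Y)\to H^2(\OO_{\widetilde Y})$ is an
isomorphism.

If $w\in W$ is divisible by $l$, then $Y_{w|_\Lambda}$ is the
trivial deformation, and $w\in W^0$ by (\ref{crit}). Thus
$K_{d-1}=K_{d-1}(W^0)$. Lemma 2.1 for the subspace $W^0$ gives
$$
R_1K_{d-1}\subset K_d(W^0)=W^0|_\Lambda.
$$
A second application of (\ref{crit}) finishes the proof. Q.E.D.

Let $Q\subset J$ be the ideal generated by $K_0,\dots,K_{d-1}$, and
put $q(k)=\dim R_k/Q_k$. By Lemma 2.1 we have $q(k)=h(k)$ for
$k\leqslant d-1$. By (\ref{jac}) the ideal $Q$ contains the partial
derivatives of $f|_\Lambda$, so $q(k)=\tau$ for large $k$. On the
other hand, Lemmas 2.3 and 2.4 show that $\lambda$ vanishes on
$Q_{2d-4}=R_{d-3}K_{d-1}$. Hence $Q_{2d-4}\neq J_{2d-4}$, that is,
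\begin{equation}\label{top}
q(2d-4)>\tau.
\end{equation}

We deduce that for $d-2\leqslant k\leqslant 2d-4$
\begin{equation}\label{drop}
q(k)\leqslant k\quad\Longrightarrow\quad q(k+1)<q(k).
\end{equation}
Indeed, (MG) gives $q(k+1)\leqslant q(k)$, and equality forces
$Q_{k+1}=R_1Q_k$. The ideal $Q$ has no generators of degree greater
than $d-1\leqslant k+1$. So in the case of equality (MG) shows that
$q$ is constant from $k$ on, which contradicts (\ref{top}).

If $q(d-1)\leqslant d-3$, then $d-3$ applications of (\ref{drop})
give $q(2d-4)\leqslant 0$, contrary to (\ref{top}). So
$q(d-1)\geqslant d-2$. If $q(k)\leqslant k$ for some
$k\leqslant d-2$, then $q(d-2)\leqslant d-2$ by (MG), and
$q(d-1)\leqslant d-3$ by (\ref{drop}). This has just been excluded.
Proposition 2.3 is proved.


\section{Hypersurfaces of arbitrary dimension}

Here we complete the proof of Theorem 0.1. A subscript 4 marks the
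sets of forms on $\PP^4$.\vspace{0.3cm}

{\bf 3.1. The set ${\cal L}$.} The pairs $(\Pi,f)$, where
$\Pi\cong\PP^{N-2}$ is a linear subspace and $f|_\Pi=0$, form a
vector bundle over a Grassmannian of dimension $2(N-1)$. Its fibres
have codimension $\binom{d+N-2}{d}$ in $S_d$, and its image is
${\cal L}$. So ${\cal L}$ is closed and irreducible. A divisor of
degree 1 is not a multiple of $H$, whence
${\cal L}\setminus\{0\}\subset{\cal N}$.

The singular scheme of the hypersurface $\{l_1a_1+l_2a_2=0\}$
contains the scheme
\begin{equation}\label{ci}
\{l_1=l_2=a_1=a_2=0\}.
\end{equation}
For a general member of ${\cal L}$ the two schemes coincide, by
Bertini's theorem. A general section of that member by a
three-dimensional subspace is then a smooth surface of degree
$d\geqslant 3$, which contains finitely many lines. So a general
member of ${\cal L}$ contains finitely many subspaces $\Pi$, and
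$$
\codim{\cal L}=c(d,N).
$$

For $N=4$ a general member contains exactly one plane. Indeed, its
singular scheme has length $(d-1)^2$. For any plane on it the scheme
(\ref{ci}) has that same length and spans the plane.

Now let $\Sigma$ be an irreducible component of $\overline{\cal N}$
with $\codim\Sigma\leqslant c(d,N)$. It is
${\rm GL}_{N+1}$-invariant, and $\Sigma\cap{\cal N}$ is dense in
it. Theorem 0.1 will follow once we show that
$\Sigma\subset{\cal L}$. For $N=4$ this is Theorem 2.1, so let
$N\geqslant 5$.\vspace{0.3cm}

{\bf 3.2. Restriction to four-dimensional subspaces.} Let
$\Sigma_4$ be the closure of the image of $\Sigma$ under
restriction to a subspace $\PP^4\subset\PP^N$. It is irreducible
and ${\rm GL}_5$-invariant, and does not depend on the subspace. A
general section of a non-factorial hypersurface by such a subspace
is non-factorial. For normal hypersurfaces this follows from (RS),
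and sections of non-normal ones are non-normal. Therefore
$\Sigma_4\cap{\cal N}_4$ is dense in $\Sigma_4$.

Every integer $r\geqslant 0$ has a unique presentation
$r=\sum_{i=1}^d\binom{r_i}{i}$ with $r_d>\dots>r_1\geqslant 0$. Put
$r_{\langle d\rangle}=\sum_{i=1}^d\binom{r_i-1}{i}$, which is a
non-decreasing function of $r$. Green's theorem \cite{Gr89b} reads
as follows.

(G) {\it The restriction of a subspace of codimension $r$ in $S_d$
to a general hyperplane has codimension at most
$r_{\langle d\rangle}$.}

For $N\geqslant 4$ the number $c(d,N)$ has the presentation
$$
c(d,N)=\sum_{i=3}^d\binom{i+N-3}{i}+\binom{N-3}{2}+\binom{N-4}{1}.
$$
Consequently
$$
c(d,N)_{\langle d\rangle}=c(d,N-1)\quad\mbox{for } N\geqslant 5.
$$
Apply (G) $N-4$ times to the tangent space of $\Sigma$ at a smooth
point. Its restriction to a general $\PP^4$ has codimension at most
$c(d,4)$. The rank of the differential of $\Sigma\to\Sigma_4$ at a
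smooth point does not exceed $\dim\Sigma_4$, so
$\codim\Sigma_4\leqslant c(d,4)$. By Theorem 2.1 we have
$\Sigma_4\subset{\cal L}_4$, and comparison of dimensions gives
$$
\Sigma_4={\cal L}_4.
$$

{\bf 3.3. Construction of the linear subspace.} Let $X=X(f)$ for a
general $f\in\Sigma$. Fix a general three-dimensional subspace
$\Lambda\subset\PP^N$. The four-dimensional subspaces
$M\supset\Lambda$ are parameterized by $\PP^{N-4}$. Since
$\Sigma_4={\cal L}_4$, Subsection 3.1 shows that the surface
$Y=X\cap\Lambda$ is smooth, and that for a general $M$ the
threefold $X\cap M$ contains a unique plane $\Pi_M$.

The intersection $\Pi_M\cap\Lambda$ is a line on $Y$ that depends
rationally on $M$. There are finitely many lines on $Y$, so it is
one and the same line $\Gamma$ for all general $M$. The closure
$\Pi\subset X$ of the union of the planes $\Pi_M$ is thus an
irreducible cone of dimension $N-2$ with vertex $\Gamma$. Since $Y$
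contains no plane, $\Pi\cap\Lambda=\Gamma$.

Project from $\Gamma$. The image $\overline\Pi\subset\PP^{N-2}$ of
$\Pi$ has dimension $N-4$ and does not meet the line
$\overline\Lambda$ which is the image of $\Lambda$. The projection
from $\overline\Lambda$ is therefore a finite morphism
$\overline\Pi\to\PP^{N-4}$ of degree $\deg\overline\Pi$. It is
birational, with inverse given by $M\mapsto\Pi_M$. Hence
$\deg\overline\Pi=1$ and $\Pi$ is a linear subspace.

Thus $f\in{\cal L}$ and $\Sigma\subset{\cal L}$. This proves
Theorem 0.1. Q.E.D.

\end{document}
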